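\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Worm domains are uniformly squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the squeezing function of every smooth Diederich--Forn\ae ss worm domain is bounded away from zero. Hence the Carath\'eodory, Kobayashi, Bergman and K\"ahler--Einstein metrics of a worm are uniformly equivalent, also near the annulus of points of infinite type. We determine these metrics, and the Bergman kernel on the diagonal, up to multiplicative constants on the whole domain.

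The proof uses a localization theorem for injective holomorphic maps. This theorem also bounds the squeezing function from below near strictly convexifiable boundary points of domains with Stein closure, with no assumption of smoothness or finite type.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $G\subset\C^n$ and a point $q\in G$, the {\sl squeezing function} $S_G(q)$ is the supremum of the numbers $r$ for which some injective holomorphic map $F:G\to\B^n$ satisfies $F(q)=0$ and $r\B^n\subset F(G)$. The domain is {\sl uniformly squeezing} if $\inf_G S_G>0$. These notions come from \cite{LSY,Yeung,DGZ1}. On a uniformly squeezing domain the Carath\'eodory metric $g_C$, the Kobayashi metric $g_K$, the Bergman metric $g_B$ and the K\"ahler--Einstein metric $g_E$ are uniformly equivalent, and the last two have bounded geometry \cite{Yeung}. The following bounded domains are known to be uniformly squeezing:
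\begin{itemize}
\item[(1)] convex and $\C$-convex domains \cite{Frankel,KZ,NA},
\item[(2)] strongly pseudoconvex domains \cite{DFW,DGZ2},
\item[(3)] smooth pseudoconvex domains of finite type in $\C^2$, by recent work of Pu and Wang \cite{PW}.
\end{itemize}
Smoothness and pseudoconvexity alone are not sufficient \cite{FR}.

In (1) the embeddings are built from global supporting hyperplanes. In (2) and (3) the boundary contains no analytic discs, and local constructions are made global on Stein neighbourhoods of the closure. Our question is what happens on the worm domains of Diederich and Forn\ae ss \cite{DF}, where neither method is available.

Let $\eta:\R\to[0,\infty)$ be a smooth convex function whose zero set is an interval $[a_-,a_+]$ with $-\infty<a_-<a_+<\infty$. The {\sl worm} with profile $\eta$ is
\[
\Omega=\{(z,w)\in\C^*\times\C:\rho(z,w)>0\},\qquad
\rho=1-|w-e^{i\log|z|^2}|^2-\eta(\log|z|^2).
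\]
Up to the sign of $w$, this includes the domains of \cite{DF,BFW}. The domain $\Omega$ is smoothly bounded and pseudoconvex. Its boundary is strongly pseudoconvex except along the annulus
\[
\mathcal A=\{w=0,\ a_-\le\log|z|^2\le a_+\}.
\]
When $a_+-a_-$ is large, $\overline\Omega$ has no Stein neighbourhood basis \cite{DF}. Worms are also the classical counterexamples to global regularity of the Bergman projection \cite{Barrett,Christ}.

Bracci, Forn\ae ss and Wold \cite{BFW} showed that the strongly pseudoconvex boundary points of their worms can be exposed, answering a question from \cite{FK}. They deduced that $S_\Omega$ tends to $1$ at these points, and that $g_C=g_K$ near them in almost tangential directions. Their results give no information near $\mathcal A$. Arosio, Dall'Ara and Fiacchi \cite{ADF} proved that the Kobayashi distance of a worm is complete and not Gromov hyperbolic. Our main result covers the whole boundary.

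\begin{theorem}\label{thm1}
Every worm domain is uniformly squeezing.
\end{theorem}

The proof also identifies the metrics. For $q=(z,w)\in\Omega$ and $t=\log|z|^2$, let $\sigma(q)$ be the largest number $\sigma\in(0,1/2]$ such that
\begin{equation}\label{sigma}
\bigl(|w|^2+2\eta(t)\bigr)\sigma^2+\eta(t+\sigma)+\eta(t-\sigma)-2\eta(t)\le\rho(q).
\end{equation}
We write $f\asymp g$ if $f/g$ lies between two positive constants depending only on $\eta$.

\begin{theorem}\label{thm2}
Let $g$ be any of the metrics $g_C,g_K,g_B,g_E$ of a worm domain $\Omega$, and let $K_\Omega$ be its Bergman kernel. Then for all $q\in\Omega$ and $\mathbf v\in\C^2\setminus\{0\}$,
\[
g(q,\mathbf v)\asymp\frac{|\partial\rho_q(\mathbf v)|}{\rho(q)}+\frac{\|\mathbf v\|}{\sigma(q)},
\qquad
K_\Omega(q,q)\asymp\frac1{\rho(q)^2\sigma(q)^2}.
\]
\end{theorem}

\begin{corollary}\label{cor1}
On a worm domain the quotient $g_C/g_K$ is bounded away from zero, and $g_B$ and $g_E$ have bounded geometry. Moreover, a smoothly bounded uniformly squeezing domain need not have a Stein neighbourhood basis or a globally regular Bergman projection.
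\end{corollary}

Theorem \ref{thm2} is an analogue, in the presence of a boundary annulus, of Catlin's estimates for domains of finite type in $\C^2$ \cite{Catlin}. Away from $\mathcal A$ we have $\sigma\asymp\sqrt\rho$. When $t$ stays in a compact subset of $(a_-,a_+)$ we have $\sigma\asymp\min\{1,\sqrt\rho/|w|\}$. Near the two boundary circles of $\mathcal A$ the profile enters through its second differences, and no assumption is made on how it vanishes there.

Both theorems follow from the existence of bounded embeddings whose Jacobian at a given point is as large as possible.

\begin{theorem}\label{thm3}
For each worm domain $\Omega$ there is $c>0$ such that for every $q\in\Omega$ some injective holomorphic map $F:\Omega\to\B^2$ satisfies
\[
|\det F'(q)|\ge\frac{c}{\rho(q)\sigma(q)}.
\]
\end{theorem}

The difficulty is that a bounded holomorphic function with a large normal derivative near one point of $\mathcal A$ must be large along the complex curves that wind around $\Omega$ parallel to $\mathcal A$. So the construction cannot be confined to a small neighbourhood of a boundary point. We first re-embed the whole worm, in a way that depends on $q$, using a root of $w$ and the function $zw^{i/2}$. The limits of the re-embedded worms have good pseudoconvex neighbourhoods, and in them the remaining problem is local. We solve it in Theorem \ref{thm:loc}.

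As in \cite{DFW,BFW}, the local map is glued to the identity by a compositional splitting; we use Forstneri\v c's lemma \cite{Forstneric}. A root of $w$ is used in \cite{BFW} to construct weights. Pu and Wang \cite{PW} also work with sequences of rescaled domains having uniform outer neighbourhoods, and they use a map of the half-plane similar to the first component of \eqref{T} below.

The localization theorem holds in any dimension. For a compact set $K\subset\C^n$, let $K^\sharp$ be the intersection of the closures of all pseudoconvex open sets containing $K$. Thus $K^\sharp=K$ if $K$ has a Stein neighbourhood basis.

\begin{theorem}\label{thm4}
Let $G\subset\C^n$ be a bounded domain and $p\in bG$. Assume that $\overline G^{\,\sharp}$ coincides with $\overline G$ near $p$. Assume also that in some holomorphic chart $V\ni p$ the set $G\cap V$ is bounded and convex, and each of its complex supporting hyperplanes at $p$ meets its closure only at $p$. Then $\liminf_{q\to p}S_G(q)>0$.
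\end{theorem}

For smooth convexifiable points of finite type, compare the exposing theorem of \cite{DFW}.

\section{The Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

In this section we assume Theorem \ref{thm3} and the following lemma, which is proved in Section \ref{worm}. The unit disc is denoted by $\triangle$, and $c,C$ are positive constants which may change from line to line.

\begin{lemma}\label{polydisc}
For each $q\in\Omega$ there is a holomorphic embedding $\Pi:\triangle^2\to\Omega$ with $\Pi(0)=q$ and
\[
|\det\Pi'(0)|\asymp\rho(q)\sigma(q),\qquad
\|\Pi'(0)^{-1}\mathbf v\|\asymp\frac{|\partial\rho_q(\mathbf v)|}{\rho(q)}+\frac{\|\mathbf v\|}{\sigma(q)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm2}]
Take $F$ from Theorem \ref{thm3}. Replacing it by $(F-F(q))/2$, we may assume that $F(q)=0$. The map $H=F\circ\Pi:\triangle^2\to\B^2$ satisfies $H(0)=0$ and $|\det H'(0)|\ge c$. By the Cauchy estimates, its first and second derivatives are uniformly bounded on $\frac12\triangle^2$. Hence $H'(0)^{-1}$ is uniformly bounded, and the inverse function theorem gives $r>0$, independent of $q$, with
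\[
r\B^2\subset H(\triangle^2)\subset F(\Omega)\subset\B^2 .
\]
This proves Theorem \ref{thm1}.

By monotonicity, the metrics $g_C$ and $g_K$ of $F(\Omega)$ at the origin are comparable to the Euclidean norm, and the Bergman kernel there is comparable to $1$. The same holds for $g_B$, which is a quotient of two monotone extremal quantities. For these three metrics we get
\[
g(q,\mathbf v)\asymp\|F'(q)\mathbf v\|\asymp\|\Pi'(0)^{-1}\mathbf v\|,
\]
and also $K_\Omega(q,q)\asymp|\det F'(q)|^2\asymp|\det\Pi'(0)|^{-2}$. Now apply Lemma \ref{polydisc}. The statement about $g_E$ follows from Theorem \ref{thm1} and the equivalence of metrics in \cite{Yeung}.
\end{proof}

Corollary \ref{cor1} follows from these theorems and \cite{Yeung,DF,Christ}.

\section{Worm Domains}\label{worm}

\subsection{Coordinates}

Fix $q=(z_0,w_0)\in\Omega$ and write
\[
t_0=\log|z_0|^2,\quad v_0=w_0e^{-it_0},\quad \delta=\rho(q),\quad\sigma=\sigma(q),\quad\eta_0=\eta(t_0),\quad\alpha=\eta'(t_0).
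\]
The left side of \eqref{sigma} is at most $C\sigma^2$, so $\sigma\ge c\sqrt\delta$. Since $\eta\ge0$ and $\eta''$ is locally bounded, we also have $\alpha^2\le C\eta_0$.

Set $Z=z/z_0$ and $X=\log|Z|^2$. On $\Omega$ we have $\re(we^{-i\log|z|^2})>0$. So there is a holomorphic branch $u$ of $\log(we^{-it_0})$ on $\Omega$ for which $\nu:=\im u-X$ lies in $(-\pi/2,\pi/2)$. The map $(Z,u)$ is injective, and
\begin{equation}\label{rho1}
\rho=2|w|\cos\nu-|w|^2-\eta(t_0+X).
\end{equation}
For fixed $u$ this is strictly concave in $X$ on $\{|\nu|<\pi/2\}$. Thus each slice of $\Omega$ with $u$ fixed is given by an interval of values of $X$.

Let $L$ be the length of the interval $\{\eta\le2\}$, so that $|X|\le L$ on $\Omega$. Fix an integer $N\ge(4L+2\pi)/\pi$. For $R>0$ the function
\begin{equation}\label{omega}
\omega=\exp\bigl((u-\log R)/N\bigr)
\end{equation}
takes its values in the sector $\Sigma=\{\omega\neq0:|\arg\omega|\le\pi/4\}$.

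We also use local coordinates $(s,v)$, where $s=x+iy$, $|s|<1/2$, and
\[
Z=e^{s/2},\qquad v=we^{-it_0-is}.
\]
In them $X=x$ and $q=(0,v_0)$. With $g=ve^{is/2}$ we have the classical formula
\begin{equation}\label{rho2}
e^y\rho=2\re v-|g|^2-\eta(t_0+x)e^y .
\end{equation}
The Levi form of $-e^y\rho$ is $|dg|^2+\frac14(\eta''+\eta)e^y|ds|^2$, which is positive definite where $\eta>0$. Where $\eta=0$ and $w\ne0$, a complex tangent vector with $dg=0$ has $dv=0$, and hence vanishes. So $b\Omega$ is pseudoconvex, and strongly so outside $\mathcal A$.

\subsection{Polydiscs and barriers}

Assume now that $|v_0|\le1/4$. Define
\begin{equation}\label{ell}
\ell=\delta+2(v-v_0)-2\bar v_0(g-v_0)-(\eta_0+i\alpha)(e^{-is}-1).
\end{equation}
Since $\delta=2\re v_0-|v_0|^2-\eta_0$, formula \eqref{rho2} becomes
\begin{equation}\label{rho3}
e^y\rho=\re\ell-|g-v_0|^2-e^y\Phi(x),\qquad \Phi(x)=\eta(t_0+x)-\eta_0\cos x-\alpha\sin x .
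\end{equation}
We will use two other forms of \eqref{ell}:
\begin{align}
\ell-\delta&=2(e^{-is/2}-\bar v_0)(g-v_0)+2v_0(e^{-is/2}-1)-(\eta_0+i\alpha)(e^{-is}-1),\label{ellg}\\
\ell-\delta&=2(1-\bar v_0e^{is/2})(v-v_0)-2|v_0|^2(e^{is/2}-1)-(\eta_0+i\alpha)(e^{-is}-1).\label{ellv}
\end{align}
The coefficients of $g-v_0$ and $v-v_0$ have modulus at least $1$. In particular $(\ell,s)$ are coordinates.

Put $\Psi(x)=\eta(t_0+x)-\eta_0-\alpha x$ and $\Gamma(x)=\Psi(x)+\eta_0x^2$. Both functions are convex and nonnegative, and they vanish at $0$. By the definition of $\sigma$,
\begin{equation}\label{sigma2}
|v_0|^2\sigma^2+\Gamma(\sigma)+\Gamma(-\sigma)\le\delta,\quad\text{with equality if }\sigma<1/2.
\end{equation}
We claim that
\begin{equation}\label{Phi}
\tfrac18\bigl(\Gamma(x)+|\alpha||x|^3\bigr)\le\Phi(x)\le2\bigl(\Gamma(x)+\Gamma(-x)\bigr),\qquad|x|\le1/2 .
\end{equation}
Indeed, $\Phi=\Psi+\eta_0(1-\cos x)+\alpha(x-\sin x)$. The first two terms add up to a number between $\frac5{12}\Gamma(x)$ and $\Gamma(x)$. The last term has the sign of $\alpha x$, and its modulus lies between $|\alpha||x|^3/7$ and $|\alpha||x|^3/6$. If $\alpha x<0$, then $\eta(t_0+x)\ge0$ gives $|\alpha x|\le\Psi(x)+\eta_0$, and so $|\alpha||x|^3\le\Gamma(x)$. Both inequalities follow.

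\begin{proof}[Proof of Lemma \ref{polydisc}]
If $|w_0|>1/4$, then $\sigma\asymp\sqrt\delta$. In this case we take an affine polydisc with radius $c\sqrt\delta$ in a direction annihilated by $\partial\rho_q$ and radius $c\delta$ in the orthogonal direction.

Let $|w_0|\le1/4$, and consider the polydisc $\{|\ell-\delta|<\theta\delta,\ |s|<\theta\sigma\}$ for small $\theta>0$. By \eqref{sigma2} we have $(|v_0|^2+\eta_0)\sigma^2\le\delta$. Together with $\alpha^2\le C\eta_0$ and \eqref{ellg}, this gives $|g-v_0|^2\le C\theta^2\delta$ on the polydisc. By \eqref{Phi} and convexity, $\Phi(x)\le2\theta\delta$ there. So by \eqref{rho3} the polydisc lies in $\Omega$ for a fixed small $\theta$.

At $q$ the differential of $(\ell,s)$ and its inverse are uniformly bounded, and \eqref{rho3} gives $d\ell=2\partial\rho-i\delta\,ds$. Since $\delta\le C\sigma$, the two estimates follow.
\end{proof}

The antiholomorphic map $(z,w)\mapsto(1/\bar z,\bar w)$ takes $\Omega$ to the worm with profile $\eta(-t)$, and it preserves $\rho$ and $\sigma$. So we may assume from now on that $t_0\ge(a_-+a_+)/2$. Then $\alpha\ge0$, and by convexity
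\begin{equation}\label{eta0}
\eta_0\le\alpha\max\{t_0-a_+,0\}.
\end{equation}
We define a second slope $\beta$ and a scale $D$ by
\[
\beta=\Gamma(\sigma)/\sigma,\qquad D=|v_0|^2+\alpha+\beta+\delta .
\]
Since $\beta\le\min\{C\sigma,\delta/\sigma\}\le C\sqrt\delta$, we have $D\to0$ as $q\to\mathcal A$.

\begin{lemma}\label{barriers}
We have $\delta\le CD\sigma$. The functions
\[
p_0=\ell+2\delta-\frac{\beta s}{32}+\frac{(\alpha+\beta)s^4}{128},\qquad
p_1=\ell+\delta,\qquad
p_\pm=\ell+2\delta\mp\frac{\Gamma(\pm\sigma)}{16\sigma}\,s
\]
are at most $3\delta$ in modulus at $q$, and have real part at least $\delta$ on $\Omega\cap\{|s|<1/2\}$. If $M$ is the maximum of their moduli, then on this set
\begin{equation}\label{sv}
|s|\le C\sigma M/\delta,\qquad|v-v_0|\le CD\sigma M/\delta .
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma\ge\min\{1/2,(a_+-a_-)/2\}$, the first claim follows from $\delta\le D$. Otherwise equality holds in \eqref{sigma2}, and $\eta(t_0-\sigma)\le\eta_0$. Then $\Gamma(-\sigma)\le\alpha\sigma+\eta_0\sigma^2\le C\alpha\sigma$ by \eqref{eta0}, and again $\delta\le CD\sigma$.

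By \eqref{rho3} and \eqref{Phi}, on $\Omega\cap\{|s|<1/2\}$ we have
\[
\re\ell>|g-v_0|^2+\tfrac1{16}\bigl(\Gamma(x)+\alpha|x|^3\bigr).
\]
Convexity and $\Gamma(\pm\sigma)\le\delta$ give $\Gamma(x)+\delta\ge\max\{0,\pm x\Gamma(\pm\sigma)/\sigma\}$. Hence $\re p_1$ and $\re p_\pm$ are at least $\delta$. Moreover
\begin{equation}\label{s4}
\re s^4=(y^2-3x^2)^2-8x^4 ,
\end{equation}
and therefore
\[
\re p_0\ge\delta+\frac{\alpha|x|^3}{16}+\frac{\beta|x|}{32}-\frac{(\alpha+\beta)x^4}{16}\ge\delta .
\]

We turn to \eqref{sv}. Note that $M\ge\delta$, that $|\ell-\delta|\le3M$, and that $|g-v_0|^2\le M$. The bound for $s$ is trivial if $\sigma=1/2$, so let $\sigma<1/2$. Let $\theta\in(0,1/2)$ be a small constant. If $\Gamma(\sigma)+\Gamma(-\sigma)\ge\theta\delta$, the bound follows from $|p_+-p_-|\le2M$.

Otherwise \eqref{sigma2} gives $|v_0|^2\sigma^2>\delta/2$ and $\eta_0<\theta|v_0|^2$, so that $\eta_0+\alpha\le C\sqrt\theta\,|v_0|$. For small $\theta$, the last term in \eqref{ellg} is then at most half of the preceding one in modulus. We get
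\[
|v_0||s|\le C(M+\sqrt M)\le CM/\sqrt\delta,
\]
and hence $|s|\le C\sigma M/\delta$.

Finally, \eqref{ellv} gives $|v-v_0|\le C(M+D|s|)$. Since $\delta\le CD\sigma$, this proves the second bound.
\end{proof}

\subsection{Pseudoconvex neighbourhoods}

Passing from $w$ to $\omega$ removes the obstruction to Stein neighbourhoods, in the following two senses.

\begin{lemma}\label{hull1}
Let $G\subset\C^2$ be the image of $\Omega$ under $(Z,\omega)$, for a fixed $q$ and $R=1$. Then $\overline G^{\,\sharp}$ and $\overline G$ coincide on $\{\omega\ne0\}$.
\end{lemma}

\begin{proof}
For $0<\epsilon<1/4$, let $G_\epsilon$ be the set of points $(Z,\omega)$ with $|\nu|<\pi/2$ and
\[
2|w|\cos\nu>(1-\epsilon)\bigl(|w|^2+\eta(t_0+X)\bigr).
\]
It contains $\overline G\setminus\{\omega=0\}$. After a dilation of $w$ it corresponds to the worm with profile $(1-\epsilon)^2\eta$, so it is pseudoconvex. By strict concavity in $X$,
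\[
G_\epsilon=\{\omega\in V,\ f_-(\omega)<X<f_+(\omega)\},
\]
where $V\subset\Sigma$ is open and $f_\pm:V\to[-L,L]$ are smooth. The Levi condition says that $f_-$ and $-f_+$ are subharmonic.

Let $H=\epsilon\re(1/\omega)$, and choose $\tau\in(0,\epsilon)$ so that $H\ge3L$ on $\Sigma\cap\tau\triangle$. The functions $\max\{f_--H,-2L\}$ and $\min\{f_++H,2L\}$ extend to $V\cup\tau\triangle$ by the constants $-2L$ and $2L$. The extensions are subharmonic and superharmonic, respectively. The set where $X$ lies strictly between them is thus a pseudoconvex neighbourhood of $\overline G$.

A point with $\omega\neq0$ which is in the closure of this set for all $\epsilon$ satisfies $|\nu|\le\pi/2$ and $\rho\ge0$. It therefore lies in $\overline G$.
\end{proof}

In Section \ref{squeeze} the function $\omega$ will not be uniformly bounded, and in one case $Z$ will be replaced by a function $\zeta$ with positive real part. We regard $(Z,\omega)$ and $(\zeta,\omega)$ as points of $\C^2$ by means of the M\"obius maps $\omega\mapsto1/(1+\omega)$ and $\zeta\mapsto1/(2+\zeta)$. Closures are taken in the Riemann sphere. A point is {\sl finite} if $\omega\ne0,\infty$ and its first coordinate is not $\infty$.

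\begin{lemma}\label{hull2}
Let $(V_0,V)$ be the pair of annuli $(\{|X|\le L\},\{|X|<2L\})$ or the pair of half-planes $(\{\re\zeta\ge0\},\{\re\zeta>-1\})$. Let $K\subset\overline{V_0}\times\overline\Sigma$ be compact. Then $K^\sharp\subset\overline{V_0}\times\overline\Sigma$, and the following hold.
\begin{itemize}
\item[a)] Let $\psi$ be continuous, plurisubharmonic and bounded above on the set $V\times\{|\arg\omega|<\pi/3\}$. If $\psi\le0$ at the finite points of $K$, then $\psi\le0$ at the finite points of $K^\sharp$.
\item[b)] In the case of annuli, if $K\subset\{X\le0\}\cup\{\omega=\infty\}$, then the same inclusion holds for $K^\sharp$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim holds because products of planar open sets are pseudoconvex.

a) Let $H=\log|1+\omega|+\log|1+1/\omega|$, and add $\log|2+\zeta|$ in the case of half-planes. Then $H$ is pluriharmonic and nonnegative on the domain of $\psi$. For $\epsilon>0$, the function $\psi_\epsilon=\max\{\psi-\epsilon H,-1\}$ equals $-1$ wherever one of $|\omega|$, $1/|\omega|$, $|\zeta|$ is large. Add to the sector small discs about $0$ and $\infty$, and add to the half-plane a small disc about $\infty$. Then $\psi_\epsilon$ extends by $-1$ to a plurisubharmonic function on the product of the enlarged sets. So $\{\psi_\epsilon<\epsilon\}$ is a pseudoconvex neighbourhood of $K$. Let $\epsilon\to0$.

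b) With $m=1/(1+\omega)$ we have $|m|\le1$ on $K$. So $\{|Z|^2|m|^\epsilon<e^\epsilon\}$ is a pseudoconvex neighbourhood of $K$. Let $\epsilon\to0$.
\end{proof}

\section{A localization theorem for injective maps}

We use Forstneri\v c's splitting lemma in the following form.

\begin{theorem}[{\cite[Theorem 4.1]{Forstneric}}]\label{split}
Let $A,B\subset\C^n$ be compact sets with $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Assume that $A$, $B$, $A\cap B$ and $A\cup B$ have Stein neighbourhood bases, and let $W\supset A\cap B$ be open. Then there are open sets $A'\supset A$ and $B'\supset B$ with the following property. Every injective holomorphic map $\gamma:W\to\C^n$ sufficiently close to the identity can be written as $\gamma=f_A\circ f_B^{-1}$ near $A\cap B$, where $f_A:A'\to\C^n$ and $f_B:B'\to\C^n$ are injective and holomorphic. The maps $f_A$ and $f_B$ tend uniformly to the identity when $\gamma$ does.
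\end{theorem}

Let $G_j\subset\C^n$ be a uniformly bounded sequence of domains. Its {\sl limit set} $K$ consists of all accumulation points of sequences whose $j$th term lies in $G_j$. Every neighbourhood of $K$ contains $G_j$ for large $j$.

Let $U$ be a ball centred at the origin of $\C^n$, with coordinates $\lambda=(\lambda_1,\dots,\lambda_n)$. Let $h_j:U\to\C^n$ be injective holomorphic maps with $h_j(0)\in G_j$, converging uniformly to an injective map $h$. Put $G_j'=h_j^{-1}(G_j)$.

\begin{theorem}\label{thm:loc}
Let $p_{j,0},\dots,p_{j,m}$ be uniformly bounded holomorphic functions on $U$, with $m$ fixed. Let $\delta_j\to0$ be positive numbers, and let $\sigma_{j,k}\ge\delta_j/C$ for $2\le k\le n$. Assume that
\begin{itemize}
\item[(i)] the slices of $G_j'$ parallel to the $\lambda_1$-axis are convex,
\item[(ii)] $\re p_{j,i}\ge\delta_j$ on $G_j'$, and $|p_{j,i}(0)|\le C\delta_j$,
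\item[(iii)] $|\lambda_k|\le C\sigma_{j,k}\,\delta_j^{-1}\max_i|p_{j,i}|$ on $G_j'$, for $2\le k\le n$,
\item[(iv)] $p_{j,0}$ converges uniformly to a function $\varphi$ with $\partial\varphi/\partial\lambda_1(0)\ne0$,
\item[(v)] on $h^{-1}(K^\sharp)$ we have $\re\varphi\ge0$, and $\varphi$ vanishes only at the origin.
\end{itemize}
Then for large $j$ there are uniformly bounded injective holomorphic maps $F_j:G_j\to\C^n$ with
\[
|\det(F_j\circ h_j)'(0)|\ge\frac{c}{\delta_j\,\sigma_{j,2}\cdots\sigma_{j,n}},
\]
where $c>0$ does not depend on $j$.
\end{theorem}

\begin{proof}
We drop the index $j$ from $p_{j,i}$, $\delta_j$ and $\sigma_{j,k}$. Rescale $\lambda_1$ so that $\partial_1\varphi(0)=1$, where $\partial_1=\partial/\partial\lambda_1$. Shrink $U$ so that all the data are defined on a larger ball, on which $|\varphi|<1/2$ and $|\partial_1\varphi-1|<1/8$. A holomorphic function on a convex planar domain whose derivative has positive real part is injective. So $\chi=(\varphi,\lambda_2,\dots,\lambda_n)$ is injective on the larger ball.

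\smallskip
{\sl Step 1: a Cartan pair.}
The pluriharmonic function
\[
f=\re\frac{\varphi}{1+\varphi}=\frac{\re\varphi+|\varphi|^2}{|1+\varphi|^2}
\]
vanishes at $0$ and is positive on $h^{-1}(K^\sharp)\setminus\{0\}$. So the compact set $h(bU\cap\{f\le0\})$ misses $K^\sharp$. By taking a finite intersection, we find a pseudoconvex open set $Y\supset K$ which it also misses. Let $E\subset Y$ be a compact sublevel set of a smooth strictly plurisubharmonic exhaustion of $Y$, with $K$ in its interior. Choose $a>0$ such that $f>3a$ on $bU\cap h^{-1}(E)$, and set
\[
A=E\cap h(\overline U\cap\{f\le2a\}),\qquad B=E\setminus h(\overline U\cap\{f<a\}).
\]
These sets are compact, $A\subset h(U)$, $A\cup B=E$, and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Slightly raising the level that defines $E$ and slightly relaxing the inequalities for $f$ gives locally pseudoconvex, hence Stein, neighbourhoods. They form bases for $A$, $B$, $A\cap B$ and $E$.

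Let $U_a=U\cap\{f>a/2\}$, and fix an open set $W$ with $A\cap B\subset W\Subset h(U_a)$. On $U_a$ the function $\varphi$ stays at a positive distance from $(-\infty,0]$.

Replace each $p_i$ by $(1-\theta)p_0+\theta p_i$, for a small fixed $\theta>0$. The hypotheses remain true, with a larger $C$. For large $j$ we now have $|\partial_1p_i-1|<1/4$ on $U$, and all the $p_i$ stay at a fixed positive distance from $(-\infty,0]$ on $U_a$.

\smallskip
{\sl Step 2: the local map.}
Let $\epsilon>0$ be small. Using principal square roots, put
\[
P=p_0+\epsilon\sum_{i=0}^m\sqrt{p_i},\qquad\nu_k=(\epsilon^3\delta/\sigma_k)^{1/2},
\]
and
\begin{equation}\label{T}
T=\Bigl(P-\frac{\epsilon^2\sqrt\delta}{P},\ \lambda_2\Bigl(1+\frac{\nu_2}P\Bigr)^2,\dots,\lambda_n\Bigl(1+\frac{\nu_n}P\Bigr)^2\Bigr).
\end{equation}
With $M=\max_i|p_i|$, we have $\re P\ge\epsilon\sqrt{M/2}\ge\epsilon\sqrt{\delta/2}$ on $G_j'$. On $U_a$ we have $|P|\ge c$, independently of $\epsilon$. So $T$ is holomorphic on $G_j'\cup U_a$.

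The map $T$ is injective on $G_j'$. Indeed, there every term of
\begin{equation}\label{dP}
\partial_1P=\partial_1p_0+\frac\epsilon2\sum_ip_i^{-1/2}\partial_1p_i
\end{equation}
has argument in $(-\pi/3,\pi/3)$. By (i), the map $(P,\lambda_2,\dots,\lambda_n)$ is injective. For $\mu>0$ the function $P\mapsto P-\mu/P$ is injective on the right half-plane, since a product of two numbers with positive real part is never negative. Finally, the factors $1+\nu_k/P$ do not vanish.

Next we compare $T$ with $\chi$. On $G_j'$ we have $|\epsilon^2\sqrt\delta/P|\le\sqrt2\,\epsilon$, and by (iii)
\[
\frac{|\lambda_k|\nu_k^2}{|P|^2}\le\frac{C\sigma_kM}{\delta}\cdot\frac{\epsilon^3\delta}{\sigma_k}\cdot\frac2{\epsilon^2M}=2C\epsilon .
\]
Consequently $|\lambda_k|\nu_k/|P|\le C\sqrt\epsilon$. On $U_a$ we use instead that $|P|\ge c$ and $\nu_k\le C\epsilon^{3/2}$. Since $p_0\to\varphi$, for each fixed $\epsilon$ and all large $j$ we obtain
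\begin{equation}\label{close}
\|T-\chi\|\le C\sqrt\epsilon\quad\text{on }G_j'\cup U_a,
\end{equation}
where $C$ does not depend on $\epsilon$.

At the origin $\delta\le|p_i|\le C\delta$. So for large $j$ we have $|P(0)|\le C\epsilon\sqrt\delta$, and \eqref{dP} gives $|\partial_1P(0)|\ge c\epsilon/\sqrt\delta$. Since $\re P>0$, we also have $|1+\nu_k/P|\ge\nu_k/|P|$. Hence, for large $j$,
\begin{equation}\label{jac}
|\det T'(0)|=|\partial_1P|\,\Bigl|1+\frac{\epsilon^2\sqrt\delta}{P^2}\Bigr|\prod_{k}\Bigl|1+\frac{\nu_k}P\Bigr|^2
\ge c\,\frac{\epsilon}{\sqrt\delta}\cdot\frac1{\sqrt\delta}\cdot\prod_k\frac{\epsilon}{\sigma_k}.
\end{equation}

\smallskip
{\sl Step 3: gluing.}
Let $\gamma=h\circ\chi^{-1}\circ T\circ h_j^{-1}$. By \eqref{close}, for small $\epsilon$ and large $j$, this map is defined and $C\sqrt\epsilon$-close to the identity on a fixed neighbourhood of $\overline W$, and on the part of $G_j$ near $A$. It is injective on the latter set by Step 2, and on $W$ by the Cauchy estimates.

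Fix $\epsilon$ small, and write $\gamma=f_A\circ f_B^{-1}$ as in Theorem \ref{split}. The maps $f_A^{-1}$ and $f_B^{-1}$ are defined and close to the identity on fixed neighbourhoods of $A$ and $B$. For large $j$ we have $G_j\subset A\cup B$, and we set
\[
F_j=f_A^{-1}\circ\gamma\ \text{ on }G_j\cap A,\qquad F_j=f_B^{-1}\ \text{ on }G_j\cap B .
\]
The two formulas agree near $A\cap B$, so $F_j$ is holomorphic. It is also close to the identity. Two points with the same image are therefore close to each other. By the separation condition they lie both in $A$ or both in $B$, and so they are equal.

The point $h_j(0)$ lies in $A\setminus B$ for large $j$. Near the origin we thus have $F_j\circ h_j=f_A^{-1}\circ h\circ\chi^{-1}\circ T$. The Jacobian of $f_A^{-1}\circ h\circ\chi^{-1}$ at $T(0)$ is bounded below, and \eqref{jac} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
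Let $q_j\to p$, and work in the chart $V$. We use the standard normalization of a bounded convex domain (see \cite{Frankel,NPZ}), obtained by choosing nearest boundary points in successive orthogonal complements. It gives unitary coordinates $\lambda$ centred at $q_j$ and numbers $\tau_1\le\dots\le\tau_n$, where $\tau_1$ is the distance from $q_j$ to the boundary, with two properties. The disc of radius $\tau_k$ on the $k$th axis lies in $G\cap V$. Moreover there are linear forms
\[
L_k=\frac{\lambda_k}{\tau_k}+\sum_{i<k}c_{ki}\frac{\lambda_i}{\tau_i},\qquad|c_{ki}|\le1,
\]
with $\re L_k<1$ on $G\cap V$.

Pass to a subsequence along which the coordinate systems converge. Put
\[
G_j=G,\qquad\delta_j=\tau_1,\qquad\sigma_{j,k}=\tau_k,\qquad p_{j,k-1}=\tau_1(2-L_k).
\]
Conditions (i) and (ii) of Theorem \ref{thm:loc} are clear, and (iii) follows by inverting the triangular system. The limit $\varphi=-\lambda_1$ defines a supporting hyperplane at $p$, so (iv) and (v) hold as well. We obtain uniformly bounded injective maps with
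\begin{equation}\label{convexjac}
|\det F_j'(q_j)|\ge c/(\tau_1\cdots\tau_n).
\end{equation}
By convexity, $G\cap V$ contains the polydisc with radii $\tau_k/n$ centred at $q_j$. The argument of Section 2 now shows that $S_G(q_j)$ is bounded below along the subsequence. Since the sequence was arbitrary, the theorem follows.
\end{proof}

\section{Squeezing Worm domains}\label{squeeze}

We now prove Theorem \ref{thm3}. It is enough to show that every sequence $q_j\in\Omega$ has a subsequence for which there are uniformly bounded injective holomorphic maps $F_j:\Omega\to\C^2$ with
\begin{equation}\label{goal}
|\det F_j'(q_j)|\ge c/(\rho(q_j)\sigma(q_j)).
\end{equation}
We may assume that $q_j\to p\in\overline\Omega$. If $p\in\Omega$, the identity map works.

Suppose that $p\in b\Omega\setminus\mathcal A$, and let $G$ be as in Lemma \ref{hull1}. The map $(Z,\omega)$ is biholomorphic near $p$, so $G$ is strongly pseudoconvex at the corresponding point. It is therefore strongly convex in a suitable chart. By Lemma \ref{hull1} the proof of Theorem \ref{thm4} applies, with $\tau_1\asymp\rho(q_j)$ and $\tau_2\le C\sqrt{\rho(q_j)}\le C\sigma(q_j)$. So \eqref{convexjac} gives \eqref{goal}.

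From now on $p\in\mathcal A$. We use the notation of Section \ref{worm} with $q=q_j$, and we suppress the index.

\subsection{The limit barrier}

We have $v_0\to0$ and $D\to0$, and $\eta_0/D\to0$ by \eqref{eta0}. Passing to a subsequence, we assume that
\[
\frac{|v_0|^2}D\to c_*,\quad\frac\alpha D\to\alpha_*,\quad\frac\beta D\to\beta_*,\quad\frac\delta D\to\delta_*,\quad\frac{|v_0|}D\to\mu\in[0,\infty].
\]
Then $c_*+\alpha_*+\beta_*+\delta_*=1$ and
\begin{equation}\label{rev}
\frac{2\re v_0}{D}=\frac{\delta+|v_0|^2+\eta_0}{D}\longrightarrow c_*+\delta_* .
\end{equation}
Note that $c_*=0$ if $\mu<\infty$. Put $\xi=(v-v_0)/D$. By \eqref{ell} and the bound $\delta/\sigma\le CD$, the four functions of Lemma \ref{barriers}, divided by $D$, are uniformly bounded for bounded $\xi$ and $|s|<1/2$.

Assume for the rest of this subsection that $\delta_*=0$. Then $p_0/D$ converges to
\begin{equation}\label{phi}
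\varphi=2\xi-2c_*(e^{is/2}-1)-i\alpha_*(e^{-is}-1)-\frac{\beta_*s}{32}+\frac{(\alpha_*+\beta_*)s^4}{128}.
\end{equation}

If $\alpha_*+\beta_*>0$, then $t_0\to a_+$. Indeed, suppose that $t_0\le a_+-c$. Then $\alpha=0$. Also $\beta=0$ unless $\sigma\ge c$, in which case $\beta\le\delta/c$. So $\alpha_*=\beta_*=0$. Since $\eta(t_0+X)<2|w|$ on $\Omega$, we conclude:
\begin{equation}\label{wall}
\text{if }\alpha_*+\beta_*>0,\text{ then }\limsup X\le0\text{ along points of }\Omega\text{ with }w\to0 .
\end{equation}

Let $\mathcal M$ be the set of points $(\xi,s)$ with $|s|<1/2$ such that
\[
c_*+2\re\xi\ge c_*e^{-y},\qquad\text{and}\qquad x\le0\ \text{ if }\alpha_*+\beta_*>0 .
\]

\begin{lemma}\label{model}
On $\mathcal M$ we have $\re\varphi\ge0$, and $\varphi$ vanishes only at the origin.
\end{lemma}

\begin{proof}
Since $|e^{is/2}|^2=e^{-y}$, the first two terms of \eqref{phi} together have real part at least $c_*|e^{is/2}-1|^2$. The third term has real part $-\alpha_*e^y\sin x$, which is at least $\alpha_*|x|/32$. Using \eqref{s4} we get
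\[
\re\varphi\ge c_*|e^{is/2}-1|^2+(\alpha_*+\beta_*)\Bigl(\frac{|x|}{32}-\frac{x^4}{16}+\frac{(y^2-3x^2)^2}{128}\Bigr).
\]
This is positive for $s\ne0$, because $c_*+\alpha_*+\beta_*=1$. For $s=0$ we have $\varphi=2\xi$.
\end{proof}

In each of the three cases below we embed $\Omega$ onto a domain $G_j$, with limit set $K$. The $G_j$ are uniformly bounded in the M\"obius coordinates of Lemma \ref{hull2}. We apply Theorem \ref{thm:loc} to the functions of Lemma \ref{barriers} divided by $D$, with $\delta_j=\delta/D$. Condition (ii) then always holds.

\subsection{The case $0<\mu<\infty$}\label{case1}

Take $R=D$ in \eqref{omega}, and let $G_j$ be the image of $\Omega$ under $(Z,\omega)$. We may assume that $v_0/D\to v_*$, where $v_*\ne0$ and $\re v_*\ge0$. On a small ball the charts
\[
h_j(\xi,s)=\bigl(e^{s/2},\ (v_0/D+\xi)^{1/N}e^{is/N}\bigr)
\]
converge to an injective map $h$. The set $G_j'$ is the part of $\Omega$ in this ball, in the coordinates $(\xi,s)$. These coordinates have Jacobian comparable to $1/D$ at $q$ with respect to $(z,w)$.

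If $\delta_*>0$, then $\delta\ge cD$ and $\sigma\ge\delta/(CD)\ge c$. So the embedding itself satisfies \eqref{goal}.

Let $\delta_*=0$. Then $c_*=0$ and $\alpha_*+\beta_*=1$, and $\re v_*=0$ by \eqref{rev}. We take $(\lambda_1,\lambda_2)=(\xi,s)$ and $\sigma_{j,2}=\sigma$. Condition (i) holds because the slices of $\Omega$ with $z$ fixed are discs. Condition (iii) and the inequality $\sigma_{j,2}\ge\delta_j/C$ are in Lemma \ref{barriers}, and (iv) is clear from \eqref{phi}.

It remains to check (v). Since $|w|=D|\omega|^N$, statement \eqref{wall} shows that $K\subset\{X\le0\}\cup\{\omega=\infty\}$. Apply Lemma \ref{hull2} b), and Lemma \ref{hull2} a) with $\psi=|N\arg\omega-X|-\pi/2$. We obtain
\begin{equation}\label{hullZ}
K^\sharp\subset\{X\le0\}\cup\{\omega=\infty\},\qquad|N\arg\omega-X|\le\frac\pi2\ \text{ at finite points of }K^\sharp .
\end{equation}
In the chart $h$ this says that $x\le0$ and $\re(v_*+\xi)\ge0$. Hence $h^{-1}(K^\sharp)\subset\mathcal M$, and (v) follows from Lemma \ref{model}.

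Theorem \ref{thm:loc} gives maps whose Jacobian at $q$ is at least $cD/(\delta\sigma)$ in the coordinates $(\xi,s)$. This is \eqref{goal}.

\subsection{The case $\mu=\infty$}

Take $R=|v_0|$. By \eqref{rev} we may assume that $v_0/R\to i\varsigma$, where $\varsigma=\pm1$. Define holomorphic functions on $\Omega$ by
\[
\Theta=Z^{-\varsigma}\exp\Bigl(-\frac{i\varsigma}2(u-\log R)-\frac\pi4\Bigr),\qquad\zeta=\frac{2R}D(1-\Theta).
\]
Then
\begin{equation}\label{Theta}
|\Theta|=\exp\bigl(-\tfrac12(\tfrac\pi2-\varsigma\nu)\bigr)<1,
\end{equation}
so $\re\zeta>0$. The map $(\zeta,\omega)$ is injective, because $\omega$ determines $u$ and then $\zeta$ determines $Z$. Let $G_j$ be its image.

In the local coordinates we have
\[
\Theta=\Bigl(\frac{v}{i\varsigma R}\Bigr)^{-i\varsigma/2},\qquad\omega=\Bigl(\frac vR\Bigr)^{1/N}e^{is/N}.
\]
Since $D/R\to0$, it follows from \eqref{rev} that $(v_0-i\varsigma R)/D\to(c_*+\delta_*)/2$. Substituting $v=v_0+D\xi$, we see that the charts $h_j:(\xi,s)\mapsto(\zeta,\omega)$ converge to
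\[
h(\xi,s)=\Bigl(\frac{c_*+\delta_*}2+\xi,\ \exp\frac{i(\varsigma\pi/2+s)}N\Bigr).
\]
If $\delta_*>0$, the embedding itself satisfies \eqref{goal}, as before. Let $\delta_*=0$. Conditions (i)--(iv) hold as in Subsection \ref{case1}.

Consider points of $G_j$ converging to a finite point of $K$. Along them $\Theta\to1$, so $\nu\to\varsigma\pi/2$, and $|w|=R|\omega|^N\to0$. By \eqref{rho1} we have $\pi/2-\varsigma\nu\ge\cos\nu>|w|/2$. Hence \eqref{Theta} gives
\[
\re\zeta\ge\frac{2R}D(1-|\Theta|)\ge(1+o(1))\frac{R^2}{2D}|\omega|^N .
\]
So $2\re\zeta\ge c_*|\omega|^N$ at the finite points of $K$. If $\alpha_*+\beta_*>0$, then \eqref{wall} and the identity $X=N\arg\omega-\nu$ show that also $N\arg\omega\le\varsigma\pi/2$ there.

Both inequalities pass to the finite points of $K^\sharp$ by Lemma \ref{hull2} a). For the first one we use
\[
\psi=c_*\Bigl|\frac{\omega}{1+\epsilon\omega}\Bigr|^N-2\re\zeta
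\]
and let $\epsilon\to0$. For the second one we use $\psi=N\arg\omega-\varsigma\pi/2$. In the chart $h$ the two inequalities read $c_*+2\re\xi\ge c_*e^{-y}$ and $x\le0$. Hence $h^{-1}(K^\sharp)\subset\mathcal M$, and (v) holds. We obtain \eqref{goal} as before.

\subsection{The case $\mu=0$}

Now $c_*=\delta_*=0$ by \eqref{rev}, so $\alpha_*+\beta_*=1$. Take $R=D$, and let $G_j$ be the image of $\Omega$ under $(Z,\omega)$. The value $\omega_0=\omega(q)$ satisfies $|\omega_0|^N=|v_0|/D\to0$. In this case $s$ plays the role of the normal coordinate. We take
\[
(\lambda_1,\lambda_2)=(s,\omega-\omega_0),\qquad h_j(\lambda)=(e^{\lambda_1/2},\omega_0+\lambda_2).
\]
Because $N$ is an integer, $\xi=\omega^Ne^{-is}-v_0/D$ is holomorphic on a full ball in these coordinates. So the barriers divided by $D$ are holomorphic and uniformly bounded there. The limit of $p_0/D$ is \eqref{phi} with $\xi=\lambda_2^Ne^{-s}$ replaced by its holomorphic counterpart $\xi=\lambda_2^Ne^{-is}$. Its derivative with respect to $s$ at the origin is $-\alpha_*-\beta_*/32\ne0$, which gives (iv).

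A slice of $G_j'$ with $\omega$ fixed is the intersection of a vertical strip with a disc, so (i) holds. The relations \eqref{hullZ} hold for the same reasons as before. They give $x\le0$ and $\re(\lambda_2^Ne^{-is})\ge0$ on $h^{-1}(K^\sharp)$. So (v) follows from Lemma \ref{model}.

It remains to verify (iii). Since $\omega^N=ve^{is}/D$ and $|v_0|\le D$, the estimates \eqref{sv} give
\[
|\omega^N-\omega_0^N|\le C\sigma M/\delta\quad\text{on }G_j' .
\]
There we also have $N|\arg(\omega/\omega_0)|\le\pi+1/2$. On this sector $|\omega/\omega_0-1|\le C|(\omega/\omega_0)^N-1|$. Therefore (iii) holds with
\[
\sigma_{j,2}=|\omega_0|^{1-N}\sigma\ge\sigma\ge\delta_j/C .
\]
Theorem \ref{thm:loc} gives maps whose Jacobian at $q$ is at least $cD|\omega_0|^{N-1}/(\delta\sigma)$ in the coordinates $\lambda$. The Jacobian of $\lambda$ with respect to $(z,w)$ at $q$ is comparable to $|\omega_0|/|v_0|=|\omega_0|^{1-N}/D$. Multiplying the two, we get \eqref{goal}. This completes the proof of Theorem \ref{thm3}. \qed

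\begin{remark}
The constants depend on $\eta$, and the proof does not make them explicit. In the case $\mu=\infty$ we used that the curves $\{v=\mathrm{const}\}$ are level sets of a single-valued function, which holds because $\mathcal A$ is an annulus. The argument therefore does not cover the worms over more general Riemann surfaces studied in \cite{ADF}.
\end{remark}

\end{document}
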